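\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{assumptions}{Assumptions}
\begin{document}
\title{A Universal Group for Linear Invariant Theory.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13A50; Secondary: 14L24, 14R20}
\begin{abstract}
We ask which groups are needed in order to obtain all rings of
invariants of linear groups in characteristic zero. We show that every
such ring is isomorphic to the ring of invariants of a linear
representation of $H\times T$, where $T$ is a torus and
$H=G_a^2\rtimes G_m$ is one fixed group of dimension three. It is also
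the ring of invariants of two matrices. Neither number can be lowered.
A single solvable group of dimension five yields the invariant rings of
all unipotent and all semisimple groups.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic zero.
The invariant theoretic form of Hilbert's fourteenth problem reads as
follows.

\medskip
\begin{em}
Let $V$ be a finite-dimensional vector space and $G$ a subgroup of
$GL(V)$. Do finitely many invariants generate the algebra $k[V]^G$?
\end{em}

\medskip
They do if $G$ is reductive, and by Weitzenb\"ock's theorem \cite{We}
also if $G$ is the additive group $G_a$. Nagata \cite{N} found a
counterexample for $G_a^{13}$. Since then much work has gone into making
the group smaller. Mukai \cite{Mu} reached $G_a^3$ and asked about
$G_a^2$, for which general actions of Nagata's type have finitely
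generated invariants (see \cite{CT}). Very recently Tevelev \cite{T}
gave a counterexample for $G_a^2$.

Each of these results produces particular rings from a small group.
Behind them lies a more general question.

\medskip
\begin{em}
Is there a small group whose representations already produce every ring
of invariants?
\end{em}

\medskip
For actions on arbitrary normal affine varieties this was answered by
Winkelmann \cite{W}: every ring of invariants is the ring of invariants
of an action of $G_a$. For linear actions, which are the ones Hilbert
asked about, $G_a$ is ruled out by Weitzenb\"ock's theorem. The aim of
this paper is to answer the question in the linear case. The group which
takes the place of $G_a$ is
\[
H=\left\{
\begin{pmatrix}
\lambda & a & b\\ 0&\lambda^{-1}&0\\ 0&0&\lambda^{-1}
\end{pmatrix}
:\lambda\in k^*,\ a,b\in k\right\}\simeq G_a^2\rtimes G_m .
\]

\begin{theorem}\label{thm1}
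For a $k$-algebra $R$ the following are equivalent:
\begin{enumerate}
\item
$R\simeq k[V]^G$ for some finite-dimensional vector space $V$ and some
subgroup $G\subset GL(V)$.
\item
$R\simeq k[V]^{H\times T}$ for some torus $T$ and some
finite-dimensional rational representation $V$ of $H\times T$.
\item
$R\simeq k[x_1,\ldots,x_n]^G$ for a group $G\subset GL(n,k)$ generated
by two matrices.
\item
There is a $\Z^r$-graded polynomial ring with homogeneous variables, and
there are two commuting homogeneous derivations $D_1,D_2$ of it, given
by nilpotent matrices, such that $R$ is isomorphic to the part of degree
zero of $\ker D_1\cap\ker D_2$.
\end{enumerate}
\end{theorem}

No hypothesis is made on the group in $(1)$. It may be finite,
semisimple or unipotent, and $R$ need not be finitely generated. The
isomorphisms which we construct multiply all degrees by one and the same
positive integer. Applied to Nagata's ring, $(4)$ gives a new proof that
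Hilbert's problem has a negative answer for $G_a^2$. Our representations
are, however, far larger than the seven-dimensional one of \cite{T}.

The torus can be bounded independently of $V$ and of the dimension
of $G$.

\begin{theorem}\label{thm2}
Let $G\subset GL(V)$ be a closed subgroup. Then $k[V]^G$ is isomorphic
to the ring of invariants of a representation of $H\times G_m^s$, where
\begin{enumerate}
\item
$s=2$ if $G$ is connected and has no non-trivial character;
\item
$s=\rho+3$ if $G$ is connected with character group of rank $\rho$;
\item
$s=d+5$ if $G$ is a finite group with $d$ generators.
\end{enumerate}
\end{theorem}

Thus the invariant theory of the five-dimensional group $H\times G_m^2$
contains that of every unipotent group and of every connected semisimple
group. The next result shows how little room for improvement is left.

\begin{theorem}\label{thm3}
In theorem \ref{thm1}, the group $H$ cannot be replaced by a connected
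group of smaller dimension. The two matrices cannot be replaced by one
matrix, nor by any family of commuting matrices. No single linear
algebraic group yields all rings of invariants, and in theorem
\ref{thm2}$(2)$ one cannot take $s<\rho-1$.
\end{theorem}

The proof of theorem \ref{thm1} does not compare $G$ with $H$ directly.
We first remove $G$ from the problem, by expressing invariance as
integrality with respect to a system of lattices over a function field.
Such a system defines a module over a polynomial ring. The syzygies of
this module give an action of a vector group, which we linearize.
Finally we enlarge the acting group, without changing the invariants,
until it contains $H$ as an epimorphic subgroup.

Several ingredients have precedents. Epimorphic subgroups are those
which have the same fixed vectors as the ambient group in every
representation. They were studied by Bien and Borel \cite{BB}, who found
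three-dimensional ones in simple groups. Our lattices are in the spirit
of Klyachko's description of toric vector bundles \cite{K}, which was
related to Nagata's example in \cite{GHPS}. Tevelev's argument also uses
a bundle on an orbifold line, though in a different way. The action of
the units of a truncated polynomial ring is taken from \cite{HT}.
Linear counterexamples were derived from particular non-linear ones in
\cite{ACN} and \cite{F}. In the opposite direction, Doran and
Giansiracusa \cite{DG} present certain blow-ups of projective space as
quotients by a torus and a single, non-linear, action of $G_a$.

\section{Preparations}
Modules over algebraic groups are rational, and they are
finite-dimensional unless the context shows otherwise.

Let $B$ and $W$ be vector spaces. We regard elements of $k[B]\otimes W$
as polynomial maps $B\to W$. A finite-dimensional subspace
$P\subset k[B]\otimes W$ acts, as a vector group, on $B\times W$ by
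\[
p:(b,w)\mapsto (b,w+p(b)).
\]
A function is $P$-invariant if and only if it is killed by the
corresponding derivations $\partial_p$. If $B$ and $W$ are modules over
a group $K$ and $P$ is $K$-stable, then $K\ltimes P$ acts. This action
is linear if $P\subset B^*\otimes W$.

We always have a decomposition into $K$-submodules, called
\emph{blocks},
\[
B=B_1\oplus\ldots\oplus B_s,\qquad \dim B_a\ge 2 .
\]
It makes $A=k[B]$ an $\N^s$-graded ring. We write $1_a$ for the $a$-th
unit vector of $\N^s$, and put $A_c=0$ if $c\in\Z^s$ has a negative
entry.

\subsection{Linearization}
Let $W=\bigoplus_j W_j$ be a sum of $K$-modules, let
$\delta_j\in\N^s\setminus\{0\}$, and let
$P\subset\bigoplus_j A_{\delta_j}\otimes W_j$ be a $K$-submodule.
Multiplication gives a surjection
\begin{equation}\label{mu}
\mu:\bigoplus_{j,a} B_a^*\otimes A_{\delta_j-1_a}\otimes W_j
\longrightarrow \bigoplus_j A_{\delta_j}\otimes W_j .
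\end{equation}
We put
\[
W'=\bigoplus_{j,a}A_{\delta_j-1_a}\otimes W_j,\qquad
P'=\mu^{-1}(P)\subset B^*\otimes W'.
\]

\begin{lemma}\label{lin}
The group $K\ltimes P'$ acts linearly on $B\times W'$, and
\[
k[B\times W]^{K\ltimes P}\simeq k[B\times W']^{K\ltimes P'}.
\]
\end{lemma}
\begin{proof}
Define $\eta:B\times W'\to B\times W$ by
$\eta(b,(y_{j,a}))=(b,\sum y_{j,a}(b))$. This map is equivariant for the
surjection $K\ltimes P'\to K\ltimes P$. Hence it suffices to show that
$\eta^*$ identifies $k[B\times W]$ with the invariants of $\ker\mu$.

Let $B^\circ$ be the set of all $b$ with $b_a\neq0$ for every $a$. Its
complement has codimension at least two, and over $B^\circ$ the map
$\eta$ is a surjection of vector bundles. So we only have to check that
for $b\in B^\circ$ the vectors $m(b)$ with $m\in\ker\mu$ fill the kernel
of $\eta(b,\cdot):W'\to W$. This can be done for each $j$ and each basis
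vector of $W_j$ separately. We may therefore assume $W=k$, and we write
$\delta=\delta_j$.

Let $\phi=(\phi_a)$ be a linear form on $W'$ which vanishes on all these
vectors $m(b)$. Then $m\mapsto\phi(m(b))$ factors through $\mu$. Thus
there is a linear form $\psi$ on $A_\delta$ with
\[
\psi(lg)=l(b_a)\,\phi_a(g)\qquad
\text{for all } a,\ l\in B_a^*,\ g\in A_{\delta-1_a}.
\]
The products $lg$ with $l(b_a)=0$ span the hyperplane of all elements of
$A_\delta$ vanishing at $b$. Hence $\psi$ is a constant $c$ times
evaluation at $b$. Taking $l(b_a)\ne0$ we get $\phi_a(g)=c\,g(b)$ for
every $a$. So $\phi$ vanishes on the kernel of $\eta(b,\cdot)$.
\end{proof}

One summand of $W'$ for each $j$ would be enough for a linearization.
We use one for each pair $(j,a)$ because then every summand is moved by
a single block. This will allow a torus to commute with $P'$.

\subsection{Systems of lattices}
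\begin{assumptions}
In this subsection $K$ is connected and contains a central torus
$T=G_m^s$, where $(\tau_1,\ldots,\tau_s)$ acts on $B_a$ by the scalar
$\tau_a$. Furthermore $E_0$ is a finite-dimensional vector space over
the field $k(B)^K$, and $E=k(B)\otimes_{k(B)^K}E_0$, with $K$ acting on
the first factor. The letter $\p$ denotes prime ideals of height one
in $A$.
\end{assumptions}

\begin{definition}
A \emph{system of lattices} $\Lambda$ assigns to each $\p$ the
$A_\p$-span $\Lambda_\p$ of some basis of $E$. We require that
$g\Lambda_\p=\Lambda_{g\p}$ for $g\in K$, and that all but finitely many
$\Lambda_\p$ are spanned by one fixed basis of $E_0$.

A polynomial function on $E$ is \emph{integral at $\p$} if its
coefficients with respect to a basis of $\Lambda_\p$ lie in $A_\p$. We
denote by $R(\Lambda)$ the $k$-algebra of all $f\in\Sym(E_0^*)$ which
are integral at every $\p$.
\end{definition}

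\begin{lemma}\label{lat}
For every system of lattices $\Lambda$ there are a $K$-module $W$ on
which $T$ acts by scalars, a degree $\delta\in\N^s\setminus\{0\}$ and a
$K$-submodule $P\subset A_\delta\otimes W$ such that
$R(\Lambda)\simeq k[B\times W]^{K\ltimes P}$.
\end{lemma}
\begin{proof}
Let $N_0$ be the $A$-span of a basis of $E_0$, and let
$N=\bigcap_\p\Lambda_\p$. Since $A$ is factorial, $N_\p=\Lambda_\p$ for
all $\p$. The primes with $\Lambda_\p\ne(N_0)_\p$ form a finite
$K$-stable set. Hence $N\subset q^{-1}N_0$ for some semi-invariant
$q\in A$. It follows that $N$ is a finitely generated $A$-module on
which $K$ acts rationally. The action of $T$ makes it a $\Z^s$-graded
$A$-module.

Choose $c\in\N^s$ which is, entry by entry, at least as large as the
degrees of a finite set of homogeneous generators of $N$. Put $W=N_c$,
and let $\pi:A\otimes W\to N$ be the multiplication map. Because
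$\dim B_a\ge2$, no $\p$ contains all linear forms on a block. Therefore
$\pi$ maps $A_\p\otimes W$ onto $\Lambda_\p$ for every $\p$.

The kernel of $\pi$ is graded by the degree in $A$. Choose $\delta\ne0$
at least as large as the degrees of its generators, and put
$P=\ker\pi\cap(A_\delta\otimes W)$. Then $P$ spans the kernel of
$k(B)\otimes W\to E$ over $k(B)$.

An element of $k[B\times W]$ is the same as a polynomial function on
$k(B)\otimes W$ with coefficients in $A$. It is killed by all
$\partial_p$ if and only if it has the form $f\circ\pi$ for a polynomial
function $f$ on $E$. The surjection $A_\p\otimes W\to\Lambda_\p$ splits.
Hence $f\circ\pi$ has its coefficients in $A_\p$ if and only if $f$ is
integral at $\p$. As $A=\bigcap A_\p$, this identifies $k[B\times W]^P$
with the ring of those $f$ which are integral everywhere. The
identification is $K$-equivariant, and $f$ is $K$-invariant if and only
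if $f\in\Sym(E_0^*)$.
\end{proof}

\subsection{Epimorphic subgroups}
Let $M$ be a module over a product of copies of $SL_2$. We restrict it
to the diagonal $SL_2$ and denote by $m_i(M)$ the multiplicity of
$\Sym^i(k^2)$ in the restriction.

\begin{lemma}\label{epi}
Let $S=SL_2^n$ and let $P$ be an $S$-module. Assume that every simple
constituent $M$ of $P$ has multiplicity at most $m_2(M)-m_0(M)$. Then
\begin{enumerate}
\item
two unipotent elements generate a Zariski dense subgroup of
$S\ltimes P$;
\item
there is a homomorphism $H\to S\ltimes P$ such that $H$ and $S\ltimes P$
have the same fixed vectors in every representation of $S\ltimes P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_i,h_i,f_i$ be the standard basis of the $i$-th factor of the Lie
algebra $\mathfrak s$ of $S$. Put
\[
e=\sum e_i,\quad h=\sum h_i,\quad f=\sum f_i,\quad
x=\sum_{i=1}^n i\,e_i .
\]
For a simple module $M$ let $M^+$ be the space of vectors of $h$-weight
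$2$ killed by $e$, and let $M^0$ be the space of vectors killed by
$e,h,f$. These spaces have dimensions $m_2(M)$ and $m_0(M)$. Since
$[e,x]=0$ and $[h,x]=2x$, we have $xM^0\subset M^+$.

Write $P=\bigoplus M^{\oplus r(M)}$. By assumption we can choose, for
each $M$, vectors $v_{M,1},\ldots,v_{M,r(M)}\in M^+$ which are linearly
independent modulo $xM^0$. Let $v\in P$ be the vector with these
components, and put
\[
e'=x+v\in\mathfrak s\ltimes P .
\]
We claim that the Lie algebra $\mathfrak l$ generated by $f$ and $e'$ is
all of $\mathfrak s\ltimes P$.

The image of $\mathfrak l$ in $\mathfrak s$ contains $x$, $f$ and
$[x,f]=\sum i\,h_i$. The $e_i$ and $f_i$ are eigenvectors of
$\operatorname{ad}[x,f]$ with distinct eigenvalues. So the image
contains all of them and equals $\mathfrak s$. In particular
$\mathfrak l\cap P$ is a submodule of $P$.

Suppose that this submodule is proper. Then there is a surjection
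$\phi:P\to M$ onto a simple module which kills it. The image of
$\mathfrak l$ in $\mathfrak s\ltimes M$ is the graph of a cocycle
$\mathfrak s\to M$. By Whitehead's lemma this cocycle has the form
$y\mapsto yq$ with $q\in M$. Thus $fq=0$ and $xq=\phi(v)$. Let $q_0$ be
the component of $q$ of $h$-weight zero. Then $fq_0=0$, whence
$q_0\in M^0$, and $xq_0=\phi(v)$. But by Schur's lemma $\phi(v)$ is a
non-trivial linear combination of the $v_{M,i}$. This contradiction
proves the claim.

Both $f$ and $e'$ are nilpotent, so $\exp f$ and $\exp e'$ satisfy
$(1)$. Next, we have $[e,e']=0$, $[h,e]=2e$ and $[h,e']=2e'$. Hence the
elements $\exp(ae+be')$ and the standard torus of the diagonal $SL_2$
define a homomorphism $H\to S\ltimes P$. A vector fixed by $H$ is killed
by $e$ and $h$, and therefore by $f$. It is killed by $e'$ as well, so
the claim gives $(2)$.
\end{proof}

The hypothesis of lemma \ref{epi} will be achieved by adding factors
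to $S$.

\begin{lemma}\label{count}
Let $M\neq0$ be an $SL_2$-module on which $-1$ acts trivially, and let
$Z=(k^2)^{\otimes 2\nu}$. Then $m_2(M\otimes Z)-m_0(M\otimes Z)$ tends
to $+\infty$ exponentially fast as $\nu\to\infty$.
\end{lemma}
\begin{proof}
We may assume $M=\Sym^{2i}(k^2)$. The multiplicity of $\Sym^{2j}(k^2)$
in $Z$ is
\[
c_j=\binom{2\nu}{\nu+j}-\binom{2\nu}{\nu+j+1}
=\frac{2j+1}{\nu+j+1}\binom{2\nu}{\nu+j},
\]
which grows exponentially for fixed $j$. By the Clebsch--Gordan formula
the difference in question is $c_{i-1}+c_{i+1}$ if $i\ge1$. For $i=0$ it
is $c_1-c_0=\frac{2\nu-2}{\nu+2}\,c_0$.
\end{proof}

\section{Proofs of the theorems}
Let $T$ be a torus. We say that a $k$-algebra $R$ is \emph{realized with
$T$} if there are a representation $V'$ of $H\times T$ and two elements
$g_1,g_2\in GL(V')$ such that
\[
R\simeq k[V']^{H\times T}=k[V']^{\langle g_1,g_2\rangle}.
\]

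\subsection{Groups of translations.}
\begin{proposition}\label{trans}
Let $S$ be a product of copies of $SL_2$ and let $T$ be a torus. Let
$B=\bigoplus B_a$ and $W=\bigoplus W_j$ be sums of $S\times T$-modules
with $\dim B_a\geq 2$, let $\delta_j\in\N^s$, and let $P$ be a submodule
of $P_1=\bigoplus_jA_{\delta_j}\otimes W_j$. Assume that
\begin{enumerate}
\item
the centre of $S$ acts trivially on $B$ and $W$;
\item
$T$ acts by scalars on each $B_a$, on each $W_j$, and on $P_1$.
\end{enumerate}
Then $R=k[B\times W]^{(S\times T)\ltimes P}$ is realized with $T$.
\end{proposition}
\begin{proof}
We add to $B$ an even number $n>0$ of new blocks $k^2$, each with its
own copy of $SL_2$. This gives $\tilde B=B\oplus(k^2)^n$ and
$\tilde S=S\times SL_2^n$. Let $Z\simeq(k^2)^{\otimes n}$ be the space
of multilinear forms on the new blocks, and put
\[
\tilde\delta_j=(\delta_j,1,\ldots,1),\qquad
\tilde P=P\otimes Z\subset P_1\otimes Z
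=\bigoplus_j k[\tilde B]_{\tilde\delta_j}\otimes W_j .
\]
We let $T$ act on the first new block through a character, and trivially
on the other new blocks. The character is chosen so that $T$ acts
trivially on $P_1\otimes Z$.

The derivation belonging to $p\otimes z$ is $z\,\partial_p$. Hence the
invariants of $\tilde P$ are $k[B\times W]^P\otimes k[(k^2)^n]$. The
group $SL_2^n$ fixes only the constants in the second factor. Therefore
$R$ is also the ring of invariants of $(\tilde S\times T)\ltimes\tilde P$
on $\tilde B\times W$.

We apply lemma \ref{lin} to this action. We obtain a linear action of
$(\tilde S\times T)\ltimes P'$ on a space $V'$, with ring of invariants
$R$. On each non-zero summand of the source of the map \eqref{mu}, the
torus $T$ acts by the same character as on its image. This character is
trivial. So $T$ commutes with $P'$, and the acting group is
$(\tilde S\ltimes P')\times T$.

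Separating the old blocks from the new ones, we see that the source of
$\mu$ is isomorphic, as an $\tilde S$-module, to
\[
(P_0\oplus P_1^{\oplus n})\otimes Z,\qquad\text{where }
P_0=\bigoplus_{j}\bigoplus_{a\le s}
B_a^*\otimes A_{\delta_j-1_a}\otimes W_j .
\]
Neither $P_0$ nor $P_1$ depends on $n$. Thus every simple constituent of
$P'$ has the form $M\otimes Z$, with $M$ in a finite set of simple
$S$-modules independent of $n$. Its multiplicity is bounded by a linear
function of $n$. The centre of $S$ acts trivially on each $M$. By lemma
\ref{count}, the hypothesis of lemma \ref{epi} holds for
$\tilde S\ltimes P'$ once $n$ is large.

Lemma \ref{epi}$(2)$ now gives $R\simeq k[V']^{H\times T}$. Let
$u_1,u_2$ be the unipotent elements of lemma \ref{epi}$(1)$. Let
$\tau\in T$ generate a dense subgroup; for instance, take distinct prime
numbers as its coordinates. The closure of the group generated by
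$g_1=u_1\tau$ and $g_2=u_2$ contains the Jordan components $u_1$ and
$\tau$ of $g_1$. Hence it equals $(\tilde S\ltimes P')\times T$.
\end{proof}

\subsection{Connected groups.}
Let $Q$ denote the $SL_2$-module of binary quadratic forms. The ring
$k[Q]^{SL_2}$ is generated by the discriminant, which is irreducible.
The ring $k[Q\oplus Q]^{SL_2}$ is the polynomial ring in the two
discriminants and their polarization.

\begin{proposition}\label{conn}
Let $G$ be a connected linear algebraic group whose character group has
rank $\rho$, and let $V$ be a $G$-module. Put $s=2$ if $\rho=0$, and
$s=\rho+3$ otherwise. Then $k[V]^G$ is realized with $G_m^s$.
\end{proposition}
\begin{proof}
By the Levi decomposition, $G$ is generated by a torus $T_1$ of
dimension $\rho$ and finitely many subgroups
$\exp(k\xi_1),\ldots,\exp(k\xi_m)$ with $\xi_j$ nilpotent. Choose
polynomials $q_j\in k[t]$ with $q_j(j)=1$ and $q_j(i)=0$ for the other
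$i\in\{0,\ldots,m\}$. Put
\[
\gamma(t)=\exp(q_1(t)\xi_1)\cdots\exp(q_m(t)\xi_m)\in G(k[t]).
\]
Then $\gamma(0)=1$ and $\gamma(j)=\exp\xi_j$. If $\rho>0$, we also
choose $\rho+1$ cocharacters $\lambda_3,\ldots,\lambda_s$ of $T_1$ whose
images generate $T_1$ and whose product is trivial.

Let $B=Q^{\oplus s}$, with the $s$ summands as blocks, and let
$S=SL_2^{s-1}$. The first factor of $S$ acts diagonally on the first two
blocks, and each further block has a factor of its own. Put $T=G_m^s$
and $K=S\times T$. Let $x_a$ be the discriminant on the $a$-th block,
and let $u$ be the polarized discriminant on the first two blocks. Then
$k(B)^S=k(u,x_1,\ldots,x_s)$, and hence
\[
k(B)^K=k(t),\qquad t=\frac{u^2}{x_1x_2}.
\]
Both $(x_1)$ and $(x_2)$ lie over the point $t=\infty$. This lets us
impose two different lattices at that point.

Take $E_0=k(t)\otimes V$, and put $\Lambda_\p=A_\p\otimes V$ with the
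exceptions
\[
\Lambda_{(x_2)}=\gamma(t)\,(A_{(x_2)}\otimes V),\qquad
\Lambda_{(x_a)}=\lambda_a(x_a)\,(A_{(x_a)}\otimes V)\quad(a\ge3).
\]
Since $t$ is invariant and the $x_a$ are semi-invariant, this is a
system of lattices. We claim that $R(\Lambda)=k[V]^G$.

Clearly every element of $k[V]^G$ is integral at all $\p$. Conversely
let $f\in R(\Lambda)\subset k(t)\otimes k[V]$. Over every point of
$\PP^1$ there is a prime which is not one of the exceptions. For
$\infty$ take $(x_1)$, and for $c\in k$ take a prime factor of
$u^2-cx_1x_2$. So the coefficients of $f$ have no poles on $\PP^1$, that
is, $f\in k[V]$.

Integrality at $(x_2)$ says that $f(\gamma(t)v)$, which is a polynomial
in $t$, has no pole at $\infty$. Hence $f(\gamma(t)v)=f(v)$. So $f$ is
fixed by each $\exp\xi_j$, and therefore by each $\exp(k\xi_j)$.
Integrality at $(x_a)$ says that no negative power of $x_a$ occurs in
$f(\lambda_a(x_a)v)$. Each $T_1$-weight component of $f$ is thus
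multiplied by a non-negative power of $x_a$, for $a=3,\ldots,s$. These
exponents add up to zero, so they all vanish. Hence $f$ is fixed by
$T_1$, and the claim follows.

Lemma \ref{lat} now gives
$k[V]^G\simeq k[B\times W]^{(S\times T)\ltimes P}$ with
$P\subset A_\delta\otimes W$. The centre of $S$ acts trivially on $B$,
hence on $E$ and on its subspace $W$. The torus $T$ acts by scalars on
the blocks, on $W$ and on $A_\delta\otimes W$. So proposition
\ref{trans} applies.
\end{proof}

\subsection{Disconnected groups.}
Lattices in a constant vector space can only express invariance under a
connected group. To account for the components of $G$ we twist $V$ by a
Galois cover of the line. We first need a module whose divisors absorb
the ramification of that cover.

\begin{lemma}\label{base}
Let $n\ge1$, and let $c_1,\ldots,c_r\in\PP^1$ be points which are not
all equal; repetitions are allowed. Then there is a connected solvable
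group $K\subset GL(B)$, which contains the scalars and whose character
group has rank at most $r+1$, such that $k(B)^K=k(t)=k(\PP^1)$ and the
following holds. There are pairwise distinct $K$-stable primes of height
one
\[
\mathfrak q_c\quad(c\in\PP^1),\qquad \p_1,\ldots,\p_r
\]
in $k[B]$, such that $\mathfrak q_c$ lies over $c$, and $\p_i$ lies over
$c_i$ with ramification index $n$.
\end{lemma}
\begin{proof}
Let $J=k[y]/(y^{n+1})$. For a unit $w=w_0+w_1y+\ldots+w_ny^n$ let
$\ell(w)$ be the coefficient of $y^n$ in $\log(w/w_0)$. Then
$\ell:J^\times\to G_a$ is a surjective homomorphism. As a rational
function on $J$ it has a pole of order exactly $n$ along $w_0=0$, which
comes from the term $\pm\frac1n(w_1/w_0)^n$.

Let $v_i\in k^2$ represent $c_i$. Put $B=J^r$ and consider the
surjective homomorphism
\[
z:(J^\times)^r\to k^2,\qquad
z(w^{(1)},\ldots,w^{(r)})=\sum_i\ell(w^{(i)})\,v_i .
\]
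Its kernel $K_0$ is the product of $G_m^r$ and a vector group. It acts
on $B$ by multiplication, and $k(B)^{K_0}=k(z_1,z_2)$. The substitution
$y\mapsto\lambda y$ multiplies $z$ by $\lambda^n$. Let $K$ be generated
by $K_0$ and these substitutions. Then $k(B)^K=k(t)$ with $t=z_1/z_2$.

Let $\mathfrak q_c$ be the ideal of the closure of the preimage under
$z$ of the line $c\subset k^2$. Let $\p_i=(w^{(i)}_0)$. Choose non-zero
linear forms $l,l'$ on $k^2$ with $l(v_i)=0\ne l'(v_i)$. The function
$l(z)$ is not zero and does not involve $w^{(i)}$, while $l'(z)$ has a
pole of order $n$ at $\p_i$. Hence the local parameter $l(z)/l'(z)$ at
$c_i$ has order $n$ at $\p_i$.
\end{proof}

\begin{proposition}\label{disc}
For every subgroup $G\subset GL(V)$ there is a module $V'$ over a
connected linear algebraic group $G'$ with $k[V]^G\simeq k[V']^{G'}$. If
$G$ is finite with $d$ generators, then $G'$ can be chosen with
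character group of rank at most $d+2$.
\end{proposition}
\begin{proof}
We may assume that $G$ is closed and not connected. There is a finite
subgroup $\Gamma\subset G$ with $G=G^\circ\Gamma$
(\cite[Lemme 5.11]{BS}). By Riemann's existence theorem
(\cite[XIII, 2.12]{SGA}) there is a Galois extension $L/k(t)$ with group
$\Gamma$. If $\Gamma$ has $d$ generators, it can be chosen with at most
$d+1$ branch points. It has at least two, since $\Gamma\ne1$.

Fix a point $c_0\in\PP^1$ which is not a branch point, a local parameter
$\epsilon$ at $c_0$, and a $k(t)$-embedding $L\subset k((\epsilon))$.
The group $G^\circ$ is generated by finitely many unipotent subgroups
$\exp(k\xi)$ and images of cocharacters $\lambda$. Let
$\gamma_1,\ldots,\gamma_m$ be the list of the corresponding elements
$\exp(\xi/\epsilon)$, $\lambda(\epsilon)$ and $\lambda(\epsilon)^{-1}$.
(The list is empty if $G$ is finite.) A polynomial $f\in k[V]$ is
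$G^\circ$-invariant if and only if
\begin{equation}\label{nopole}
f(\gamma_iv)\in k[[\epsilon]]\otimes k[V]\qquad
\text{for } i=1,\ldots,m.
\end{equation}

Apply lemma \ref{base} with $n=|\Gamma|$, with $c_1=\ldots=c_m=c_0$, and
with the branch points as $c_{m+1},\ldots,c_r$. We regard $B$ as a
single block. Since $K$ is connected, $k(t)$ is algebraically closed in
$k(B)$. Hence $L'=k(B)\otimes_{k(t)}L$ is a field, Galois over $k(B)$
with group $\Gamma$. The group $K$ acts on $L'$ through the first
factor, and commutes with $\Gamma$. Put
\[
E_0=(L\otimes V)^\Gamma,\qquad E=(L'\otimes V)^\Gamma .
\]
By Galois descent, $E=k(B)\otimes_{k(t)}E_0$,
$\ L\otimes_{k(t)}E_0=L\otimes V$ and
$\Sym(E_0^*)=(L\otimes k[V])^\Gamma$.

Let $A'$ be the integral closure of $A=k[B]$ in $L'$. For
$\p\ne\p_1,\ldots,\p_m$ put
\[
\Lambda_\p=(A'_\p\otimes V)^\Gamma .
\]
These are localizations of one finitely generated $K$-stable $A$-module.
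Now let $i\le m$. The space $E_0$ is dense in
$k((\epsilon))\otimes_{k(t)}E_0=k((\epsilon))\otimes V$. Hence it
contains a basis of the lattice $\gamma_i(k[[\epsilon]]\otimes V)$. Let
$\Lambda_{\p_i}$ be the $A_{\p_i}$-span of this basis. We have defined a
system of lattices, and we claim that $R(\Lambda)=k[V]^G$.

An element $f\in k[V]^\Gamma$ is integral at every
$\p\ne\p_1,\ldots,\p_m$, because its coefficients in a basis of
$\Lambda_\p$ lie in $(A'_\p)^\Gamma=A_\p$. It is integral at
$\p_1,\ldots,\p_m$ if and only if \eqref{nopole} holds. So it remains to
show that every $f\in R(\Lambda)\subset(L\otimes k[V])^\Gamma$ lies
in $k[V]$.

Let $\alpha\in L$ be a coefficient of $f$ with respect to a basis of
$V$, and let $c\in\PP^1$. If $c$ is not a branch point, put
$\p=\mathfrak q_c$. If $c=c_i$ is a branch point, put $\p=\p_i$. In both
cases $L'$ is unramified over $\p$. In the second case this follows from
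Abhyankar's lemma, since the ramification indices of $L/k(t)$ divide
$n$. Hence $A'_\p$ is an \'etale Galois extension of $A_\p$, and descent
gives $A'_\p\otimes_{A_\p}\Lambda_\p=A'_\p\otimes V$. Since $f$ is
integral at $\p$, we get $\alpha\in A'_\p$. The elementary symmetric
functions of the $\Gamma$-conjugates of $\alpha$ therefore lie in
$k(t)\cap A_\p$, which is the local ring of $\PP^1$ at $c$. As $c$ is
arbitrary, they are constant. Thus $\alpha\in k$, and the claim is
proved.

By lemmas \ref{lat} and \ref{lin}, $R(\Lambda)$ is the ring of
invariants of a linear action of a group $G'=K\ltimes P'$. This group is
connected, and its character group has rank at most $r+1$. If $G$ is
finite with $d$ generators, then $r\le d+1$.
\end{proof}

\subsection{Proof of theorems 1 and 2.}
\begin{proof}
Propositions \ref{disc} and \ref{conn} show that every ring $k[V]^G$ is
realized with some torus. So $(1)$ implies $(2)$ and $(3)$ in theorem
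\ref{thm1}. To pass from $(2)$ to $(4)$, grade $k[V]$ by the characters
of the torus $G_m\times T\subset H\times T$, and let $D_1,D_2$ be a
basis of the Lie algebra of $G_a^2$. In the situation of $(4)$, $R$ is
the ring of invariants of the group generated by $\exp(kD_1)$,
$\exp(kD_2)$ and the torus defining the grading. Hence $(4)$ implies
$(1)$, and so does $(3)$.

Parts $(1)$ and $(2)$ of theorem \ref{thm2} are contained in proposition
\ref{conn}. Part $(3)$ follows by applying it to the group $G'$ of
proposition \ref{disc}. If the resulting torus is smaller than stated,
we add factors which act trivially.
\end{proof}

We also verify the assertion about degrees made in the introduction. In
lemma \ref{lat}, an element of $R(\Lambda)$ of degree $i$ becomes a
function of degree $i$ on $W$. By $T$-invariance it has multidegree $ic$
on $B$. Afterwards lemma \ref{lin} is applied with a single degree
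$\delta$. It replaces the coordinates on $W$ by forms which all have the
same total degree. So each step multiplies all degrees by a constant.

\section{An example}
Proposition \ref{trans} also applies to actions which are not linear to
begin with. Roberts' counterexample (\cite{R}, see also \cite{ACN}) is
the kernel of the derivation
\[
D=x_1^3\frac{\partial}{\partial y_1}
+x_2^3\frac{\partial}{\partial y_2}
+x_3^3\frac{\partial}{\partial y_3}
+(x_1x_2x_3)^2\frac{\partial}{\partial y_4}
\]
of $k[x_1,x_2,x_3,y_1,\ldots,y_4]$. Let $S=SL_2^3$ act on
$B=Q^{\oplus3}$, and interpret $x_1,x_2,x_3$ as the three discriminants.
Let $W$ be the sum of four trivial modules, with coordinates $y_j$. Take
the degrees
\[
(6,0,0),\quad(0,6,0),\quad(0,0,6),\quad(4,4,4),
\]
and let $P$ be the line spanned by $(x_1^3,x_2^3,x_3^3,(x_1x_2x_3)^2)$.
Then $k[B\times W]^{S\ltimes P}=\ker D$, and proposition \ref{trans}
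applies with the trivial torus. Thus Roberts' ring itself is the ring of
invariants of a linear representation $V'$ of the three-dimensional
group $H$.

The ring $k[V']^H$ is the part of degree zero of the $\Z$-graded ring
$k[V']^{G_a^2}$. So the latter is not finitely generated either. The
same argument works for any linear space of derivations
$\sum a_ix_i\,\partial/\partial y_i$. Hence the rings of Nagata and
Mukai are also rings of invariants of $H$ alone.

We do not know whether $H$ alone suffices for all connected groups
without characters, that is, whether one can take $s=0$ in theorem
\ref{thm2}$(1)$. We also leave open the case of positive
characteristic.

\section{Appendix}
Here we prove theorem \ref{thm3}. It rests on two restrictions on rings
of invariants.

\begin{lemma}\label{comm}
If $G\subset GL(V)$ is commutative, then the quotient field of
$R=k[V]^G$ is purely transcendental over $k$.
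\end{lemma}
\begin{proof}
We may assume that $G$ is closed, so that $G=U\times\Delta$ with $U$
unipotent and $\Delta$ diagonalizable. Let $V=\bigoplus V_\chi$ be the
weight decomposition for $\Delta$. The ring $R$ is graded by the degrees
on the various $V_\chi$. We discard those $V_\chi$ on which no element
of $R$ depends. Then $R$ contains a non-zero homogeneous element whose
degrees $a_\chi$ are all positive. Choose a non-zero $U$-invariant
linear form $l_\chi$ on each $V_\chi$. Then
$\prod l_\chi^{a_\chi}\in R$.

Every element of $k(V)^G$ is a quotient of two semi-invariants with the
same character. This character is trivial on $U$, and it is the
character of some monomial in the $l_\chi$. That monomial divides a
power of $\prod l_\chi^{a_\chi}$. Multiplying numerator and denominator
by the complementary factor makes both invariant. Hence $k(V)^G$ is the
quotient field of $R$. By Miyata's theorem \cite{Mi}, the field of
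invariants of any group of triangular matrices is purely transcendental.
\end{proof}

\begin{lemma}\label{class}
Let $V$ be a module over a linear algebraic group $G$ whose character
group has rank $\rho$. Then the divisor class group of the Krull ring
$R=k[V]^G$ has rank at most $\rho$.
\end{lemma}
\begin{proof}
The ring $R$ is the intersection of $k[V]$ with its own quotient field.
Hence the valuation of each height one prime $\p$ of $R$ is, up to a
factor, the restriction of the valuation of a prime divisor of $V$
(cf.~\cite[\S2.1]{W}). For given $\p$ there are finitely many such
divisors, and $G$ permutes them. The product $q_\p$ of their equations
is a semi-invariant which divides every element of $\p$.

Let $\p_0,\ldots,\p_\rho$ be distinct. Then some product
$\varphi=\prod q_{\p_i}^{n_i}$, with the integers $n_i$ not all zero, is
invariant. Its denominator divides a non-zero element of $R$, so
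$\varphi$ lies in the quotient field of $R$. The divisor of $\varphi$ is
a non-trivial relation between the classes of the $\p_i$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm3}]
Saltman \cite{S} constructed finite groups $G\subset GL(V)$ for which
$k(V)^G$ is not purely transcendental. By lemma \ref{comm}, the ring
$k[V]^G$ is then not the ring of invariants of any commutative linear
group. This excludes a single matrix, a family of commuting matrices,
and the groups $G_a^2\times T$.

Every connected group of dimension at most two, other than $G_a^2$, has
a unipotent radical of dimension at most one. The same holds for its
product with a torus. The invariants of such a product are finitely
generated, by Weitzenb\"ock's theorem followed by the finiteness theorem
for reductive groups. So Nagata's ring does not occur among them.

Finally, consider the homogeneous coordinate ring $R_\rho$ of the Segre
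embedding of $(\PP^1)^{\rho+1}$. It is the ring of invariants of a torus
of dimension $\rho$ acting on $(k^2)^{\rho+1}$, and
$\Cl(R_\rho)\simeq\Z^\rho$. By lemma \ref{class}, no single algebraic
group yields all the $R_\rho$. The character group of $H\times G_m^s$
has rank $s+1$, so this group can yield $R_\rho$ only if $s\ge\rho-1$.
\end{proof}

\begin{thebibliography}{GHPS}
\bibitem[A]{ACN} A'Campo-Neuen, A.:
Note on a counterexample to Hilbert's fourteenth problem given by
P.~Roberts.
{\sl Indag. Math. (N.S.)} {\bf 5}, 253--257 (1994)

\bibitem[BB]{BB} Bien, F.; Borel, A.:
Sous-groupes \'epimorphiques des groupes lin\'eaires alg\'ebriques I.
{\sl C. R. Acad. Sci. Paris S\'er. I} {\bf 315}, 649--653 (1992)

\bibitem[BS]{BS} Borel, A.; Serre, J.-P.:
Th\'eor\`emes de finitude en cohomologie galoisienne.
{\sl Comment. Math. Helv.} {\bf 39}, 111--164 (1964)

\bibitem[CT]{CT} Castravet, A.-M.; Tevelev, J.:
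Hilbert's 14th problem and Cox rings.
{\sl Compos. Math.} {\bf 142}, 1479--1498 (2006)

\bibitem[DG]{DG} Doran, B.; Giansiracusa, N.:
Projective linear configurations via non-reductive actions.
arXiv:1401.0691 (2014)

\bibitem[F]{F} Freudenburg, G.:
A linear counterexample to the fourteenth problem of Hilbert in
dimension eleven.
{\sl Proc. Amer. Math. Soc.} {\bf 135}, 51--57 (2007)

\bibitem[GHPS]{GHPS} Gonz\'alez, J.; Hering, M.; Payne, S.; S\"u\ss, H.:
Cox rings and pseudoeffective cones of projectivized toric vector
bundles.
{\sl Algebra Number Theory} {\bf 6}, 995--1017 (2012)

\bibitem[Gr]{SGA} Grothendieck, A.:
Rev\^etements \'etales et groupe fondamental (SGA 1).
Lecture Notes in Math. {\bf 224}, Springer (1971)

\bibitem[HT]{HT} Hassett, B.; Tschinkel, Yu.:
Geometry of equivariant compactifications of $G_a^n$.
{\sl Internat. Math. Res. Notices} {\bf 1999}, no.~22, 1211--1230

\bibitem[K]{K} Klyachko, A.A.:
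Equivariant bundles on toral varieties.
{\sl Math. USSR Izv.} {\bf 35}, 337--375 (1990)

\bibitem[Mi]{Mi} Miyata, T.:
Invariants of certain groups I.
{\sl Nagoya Math. J.} {\bf 41}, 69--73 (1971)

\bibitem[Mu]{Mu} Mukai, S.:
Counterexample to Hilbert's fourteenth problem for the 3-dimensional
additive group.
RIMS preprint 1343, Kyoto (2001)

\bibitem[N]{N} Nagata, M.:
Lectures on the fourteenth problem of Hilbert.
Tata Institute, Bombay (1965)

\bibitem[R]{R} Roberts, P.:
An infinitely generated symbolic blow-up in a power series ring and a
new counterexample to Hilbert's fourteenth problem.
{\sl J. Algebra} {\bf 132}, 461--473 (1990)

\bibitem[S]{S} Saltman, D.J.:
Noether's problem over an algebraically closed field.
{\sl Invent. Math.} {\bf 77}, 71--84 (1984)

\bibitem[T]{T} Tevelev, J.:
Hilbert's 14th problem for $G_a\times G_a$.
arXiv:2612.09366 (2026)

\bibitem[We]{We} Weitzenb\"ock, R.:
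\"Uber die Invarianten von linearen Gruppen.
{\sl Acta Math.} {\bf 58}, 231--293 (1932)

\bibitem[Wi]{W} Winkelmann, J.:
Invariant rings and quasiaffine quotients.
{\sl Math. Z.} {\bf 244}, 163--174 (2003); arXiv:math/0007076
\end{thebibliography}
\end{document}
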